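\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\Q}{{\cal Q}}
\newcommand{\sla}[1]{{\not\!#1}}
\newcommand{\da}{{\dot\alpha}}
\begin{document}
\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace*{2.0cm}
\begin{center}
{\large\bf
A HIGHER TWIST CORRECTION WITHOUT A RENORMALON:\\[4pt]
THE SPIN SUM RULE AT THE SUPERSYMMETRIC POINT
}

\vspace{5cm}

{\bf Abstract\\[5pt]}
\parbox[t]{\textwidth}{\small
The strength of the leading infrared renormalon in deep inelastic sum
rules has so far been obtained from bubble chains or estimated from a few
orders of perturbation theory. I determine it exactly for the singlet
spin sum rule in two asymptotically free theories: ${\cal N}=1$
gluodynamics with any simple gauge group, and the planar limit of QCD with
one quark in a two-index representation. It is zero in both, although the
twist-four operator is present and the gluon mass criterion predicts an
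ambiguity. The $1/Q^2$ correction is therefore independent of the
prescription used to sum the perturbative series. The derivation assumes
the usual process independence of renormalon cancellation in the operator
product expansion. I check it at one loop and compare with the three-loop
series, including that of three-flavour QCD.
}
\end{center}
\end{titlepage}

{\large\bf 1.}\qquad
Sum rules for deep inelastic scattering are measured at $Q^2$ of a few
GeV$^2$, where the higher-twist (HT) terms cannot be neglected. An example
is the flavour-singlet part of the first Nachtmann moment of $g_1$, the
Ellis--Jaffe sum rule \cite{EJ}. Apart from an overall charge factor it reads
\begin{equation}\label{sumrule}
 M(Q)=\Big[1+\sum_{n\ge0} r_n a_s^{n+1}\Big]\langle J\rangle
 -\frac{8}{9}\,\frac{\langle O\rangle}{Q^2}\,a_s^{\gamma_O/b_0}
 \big[1+O(a_s)\big]+O(1/Q^4)\,.
\end{equation}
Here $a_s=\alpha_s(Q)/(4\pi)$,
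$da_s/d\ln Q^2=-b_0a_s^2-b_1a_s^3-\ldots$, and
$b_0=\frac{11}{3}C_A-\frac43T_f$ with $T_f=n_fT_F$. The brackets denote
reduced matrix elements, in a renormalization group invariant
normalization, of the operators \cite{SV,BBK}
\begin{equation}\label{ops}
 J_\mu=\bar\psi\gamma_\mu\gamma_5\psi\,,\qquad
 O_\mu=\bar\psi\,g\widetilde G_{\mu\nu}\gamma^\nu\psi\,.
\end{equation}
The one-loop anomalous dimension of $O_\mu$ is \cite{SV,KAW}
\begin{equation}\label{gammaO}
 \gamma_O=\frac83\,C_F+\frac43\,T_f\,.
\end{equation}

The two terms in (\ref{sumrule}) are not expected to have a separate
meaning. The Borel transform $\sum_n r_n(u/b_0)^n/n!$ should have an
infrared (IR) renormalon singularity at $u=1$, which contributes
\cite{MUE,CP}
\begin{equation}\label{growth}
 r_n\ \propto\ K\,b_0^n\,
 \Gamma\big(n+1+b_1/b_0^2-\gamma_O/b_0\big)
\end{equation}
and makes the sum of the series uncertain by $K\Lambda^2/Q^2$, up to
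logarithms. Braun \cite{BRAUN} estimated the corresponding uncertainty in
the Bjorken and Gross-Llewellyn Smith (GLS) sum rules at about half of the
HT term itself. He also described the general picture in use today.
Renormalons and HT corrections correspond to each other one to one, and
both can be located with a chain of fermion bubbles or, equivalently
\cite{BBZ}, with the nonanalytic terms in a small gluon mass.

The renormalization group fixes the form of (\ref{growth}), but the
constant $K$ receives contributions from all orders. It can be calculated
at large $n_f$ \cite{BK,JI}. Otherwise the best available values are
estimates from the first three or four coefficients \cite{CP,AP}. I am not
aware of an exact determination of $K$ in any asymptotically free gauge
theory in four dimensions.

In this paper I show, under the standard assumption stated in Sec.~2, that
\begin{equation}\label{result}
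 K=0
\end{equation}
\begin{itemize}
\item[(a)] in ${\cal N}=1$ gluodynamics with any simple gauge group, with
no expansion in the number of colours or flavours;
\item[(b)] in the limit $N\to\infty$ of the $SU(N)$ theory with one
massless Dirac quark in the two-index antisymmetric or symmetric
representation. This theory is not supersymmetric, and its antisymmetric
version at $N=3$ is one-flavour QCD.
\end{itemize}

The closest earlier work is that of Shifman \cite{SHI} and of Dunne,
Shifman and \"Unsal \cite{DSU}. They argued that the $u=2$ renormalon of
vacuum correlators has to disappear in gluodynamics because the gluon
condensate vanishes, and they carried this over to two-index quarks by
planar equivalence. From them I take both the idea of constraining
renormalons by supersymmetry and the use of planar equivalence. Their
argument removes the renormalon together with the power correction, and it
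rests on the vacuum being annihilated by the supercharges. A target is not
annihilated by them, so the argument says nothing about (\ref{sumrule}).
Here the HT operator stays and only its ambiguity disappears, a possibility
mentioned in general terms in \cite{DSU}. The result also differs from the
``invisible'' renormalon of the heavy quark kinetic energy \cite{MNS},
where a quadratic divergence that is absent at one loop appears at two
loops \cite{NEU}.

\bigskip

{\large\bf 2.}\qquad
A renormalon at $u=s$ in the coefficient of $J_\mu$ is associated with
operators that have the quantum numbers of $J_\mu$ and dimension $3+2s$.
Let such an operator contain $m$ left-handed fermion fields, $n_G$ field
strengths and $n_D$ derivatives. Feynman diagrams conserve chirality, so it
also contains $m$ conjugate fields, and its dimension is $3m+2n_G+n_D$. The
number of its undotted spinor indices equals $m+n_D$ modulo two, and must
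be odd for a vector. Hence the dimension is odd and $s$ is an integer.

At dimension five, $O_\mu$ is the only flavour-singlet axial vector that is
even under charge conjugation $\sf C$, up to the equations of motion and
total derivatives \cite{SV,KAW}. The same counting holds for a Majorana
fermion in the adjoint representation, since the additional operators built
with $d^{abc}$ are $\sf C$-odd. Total derivatives cannot mix with $J_\mu$
itself. A single constant thus describes the singularity at $u=1$.

Now let $\Pi(x)$ be a product of two gauge-invariant local operators at a
distance $x$. I call it admissible if neither factor shares its quantum
numbers with an operator whose dimension is lower by two. The factors are
then free from ambiguities of order $\Lambda^2$. The product of two currents
is an example. Write the operator product expansion (OPE) as
\begin{equation}\label{ope}
 \Pi(x)=C_J^\mu(x)\,J_\mu(0)+C_O^\mu(x)\,O_\mu(0)+\ldots\,,
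\end{equation}
with all operators normalized in a scale-invariant way.\footnote{As usual,
the renormalization group functions of minimal subtraction are taken to be
free of renormalons.} Denote by $\delta$ the contribution of the
singularity at $u=1$ to the difference between the Borel sums taken above
and below the real axis. The assumption I need is
\begin{equation}\label{univ}
 \delta C_J^\mu=-K\Lambda^2\,C_O^\mu\,,\qquad
 \delta O_\mu=K\Lambda^2J_\mu\,,
\end{equation}
{\em with the same $K$ for every admissible $\Pi$.}

This is the standard statement that IR renormalons cancel against the
ambiguities of operators \cite{PAR,BEN}. It is the basis of
(\ref{growth}) and of the estimates in \cite{CP,AP}, and it has been
verified in bubble-chain calculations \cite{JI,BEN}. It also follows from
Wilson's prescription for separating scales. With a cutoff $\mu$ on the
virtualities, $O_\mu$ is replaced by $O_\mu+\mu^2w(a_s)J_\mu$, where the
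series $w$ depends on the operator and not on the process. The coefficient
of $J_\mu$ becomes $C_J-\mu^2wC_O$. If the cutoff removes its IR
renormalon, (\ref{univ}) holds with $K\Lambda^2=-\mu^2\delta w$.

According to (\ref{univ}), $K$ can be read off from {\em any} admissible
product with $C_O\ne0$, whether or not it is measurable. It is therefore
enough to find one product for which
\begin{equation}\label{null}
 C_J=0\ \ \mbox{to all orders}\,,\qquad C_O\ne0\,.
\end{equation}
The zero series has no Borel singularities, so (\ref{null}) implies $K=0$.
I next construct such a product. The construction is purely perturbative
and does not use (\ref{univ}).

\bigskip

{\large\bf 3.}\qquad
Gluodynamics contains gluons and one adjoint Weyl fermion
$\lambda^a_\alpha$, so that $C_F=C_A=2T_f$. Its sum rule is obtained by
scattering off the gluino current and has the form (\ref{sumrule}). Let $r$
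be the number of fields $\lambda$ minus the number of fields $\bar\lambda$
in an operator. This number is conserved in perturbation theory.

I use the known fact that the supersymmetry of this theory has no
perturbative anomaly \cite{PS}. The supercharge $\Q_\alpha$ therefore acts
on renormalized gauge-invariant operators, taken modulo the equations of
motion, and obeys the Leibniz rule on products at separated points. It
raises the dimension by $1/2$ and lowers $r$ by one. Classically
\begin{equation}\label{susy}
 \Q_\alpha\lambda^a_\beta=F^a_{\alpha\beta}\,,\qquad
 \Q_\alpha\bar\lambda^a_{\dot\beta}=0\,,
\end{equation}
where $F_{\alpha\beta}=F_{\beta\alpha}$ is the suitably normalized
self-dual part of $G_{\mu\nu}$. Indices are raised as
$\Q^\alpha=\epsilon^{\alpha\beta}\Q_\beta$, with
$\epsilon^{\alpha\beta}\epsilon_{\beta\gamma}=\delta^\alpha_\gamma$.

The bilinear $L^a_{\alpha\beta}=f^{abc}\lambda^b_\alpha\lambda^c_\beta$ is
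symmetric in its spinor indices, and
$\Q_\delta L^a_{\alpha\beta}=f^{abc}(F^b_{\delta\alpha}\lambda^c_\beta+
F^b_{\delta\beta}\lambda^c_\alpha)$. For the twist-three operator
$X_{\alpha\beta\da}=\bar\lambda^a_\da L^a_{\alpha\beta}$ this gives
\begin{equation}\label{QX}
 \Q^\beta X_{\alpha\beta\da}
 =f^{abc}F^{a\,\beta}{}_{\alpha}\,\bar\lambda^b_\da\lambda^c_\beta
 \equiv W_{\alpha\da}\,.
\end{equation}
In vector notation $gW$ is a combination of $O_\mu$ and
$\bar\lambda\,gG_{\mu\nu}\gamma^\nu\lambda$, with coefficients of equal
modulus. By the gluon equation of motion, the second operator is the
divergence of the gluon energy-momentum tensor. Up to a total derivative and
a constant factor, {\em the twist-four operator is therefore the
supersymmetry variation of $gX$.} An ambiguity $\Lambda^2J_\mu$ in $O_\mu$
would have to come from an ambiguity in $X$ proportional to a
gauge-invariant operator of dimension $5/2$, and there is no such operator.

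To turn this observation into a statement about coefficient functions,
introduce
\begin{equation}\label{AB}
 A=\frac12\,\bar\lambda^a_\da\bar\lambda^{a\da}\,,\qquad
 B_{\alpha\beta\gamma}=\lambda^a_\alpha L^a_{\beta\gamma}\,.
\end{equation}
The operator $B$ is totally symmetric, and
$\Q_\delta B_{\alpha\beta\gamma}=F^a_{\delta\alpha}L^a_{\beta\gamma}+
F^a_{\delta\beta}L^a_{\alpha\gamma}+F^a_{\delta\gamma}L^a_{\alpha\beta}$.
Contracting $\delta$ with $\gamma$ defines
\begin{equation}\label{P}
 P_{\alpha\beta}=\Q^\gamma B_{\alpha\beta\gamma}
 =F^{a\,\gamma}{}_\alpha L^a_{\beta\gamma}
 +F^{a\,\gamma}{}_\beta L^a_{\alpha\gamma}\,.
\end{equation}
I claim that $\Pi(x)=A(x)P_{\alpha\beta}(0)$ is admissible and satisfies
(\ref{null}). The proof has four steps.

(i) There is no gauge-invariant operator of dimension one to accompany $A$.
The operator $P$ has dimension five, $r=2$ and Lorentz spin $(1,0)$. The
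only candidate of dimension three is
$\lambda^a_{(\alpha}\lambda^a_{\beta)}$, which vanishes by Fermi
statistics. So the product is admissible. Moreover, $P$ is the only
$\sf C$-even operator with its dimension and quantum numbers. Indeed, $F^a$
and $L^a$ combine to spin one in a single way, and bilinears in $\lambda$
with two derivatives either reduce to $P$ by the equations of motion or
vanish by Fermi statistics. Renormalization can thus change (\ref{P}) only
by a factor, and (\ref{null}) does not depend on the scheme.

(ii) The variation $\Q_\alpha A$ would have dimension $7/2$ and $r=-3$. An
operator with $r=-3$ contains at least three gluino fields and has
dimension at least $9/2$. Hence $\Q_\alpha A=0$ to all orders.

(iii) Expand $A(x)B_{\alpha\beta\gamma}(0)=
\sum_kc^k_{\alpha\beta\gamma}(x)\,Y_k(0)$ and apply $\Q^\gamma$ to both
sides. By (ii),
\begin{equation}\label{ward}
 A(x)P_{\alpha\beta}(0)=\sum_k c^k_{\alpha\beta\gamma}(x)\,\Q^\gamma Y_k(0)\,.
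\end{equation}
The operators $Y_k$ are gauge invariant and fermionic, so their dimension
is at least $7/2$, that of a gluino times a field strength. Every operator
on the right-hand side of (\ref{ward}) then has dimension at least four.
Operators of different dimension do not mix in massless perturbation theory
with minimal subtraction. Hence $C_J=0$ to all orders.

(iv) For $C_O$ the free theory suffices. A single contraction with $A(x)$
replaces one field $\lambda_\beta$ in $P$ by
$\xi_\beta=c\,x_{\beta\da}\bar\lambda^\da/x^4$, where $c\neq0$ is the
normalization of the propagator. In other words,
$L^a_{\beta\gamma}\to f^{abc}(\xi^b_\beta\lambda^c_\gamma+
\xi^b_\gamma\lambda^c_\beta)$. The double contraction vanishes because
$f^{abb}=0$. Using the decomposition
\begin{equation}\label{decomp}
 f^{abc}F^a_{\delta\alpha}\bar\lambda^b_\da\lambda^c_\gamma
 =\frac13\big(\epsilon_{\delta\gamma}W_{\alpha\da}
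 +\epsilon_{\alpha\gamma}W_{\delta\da}\big)
 +\mbox{spin }\big(\tfrac32,\tfrac12\big)\,,
\end{equation}
one finds that the two terms in the replacement contribute with weights $1$
and $1/3$:
\begin{equation}\label{tree}
 A(x)P_{\alpha\beta}(0)=\frac{4c}{3x^4}
 \big(x_{\alpha\da}W_\beta{}^\da+x_{\beta\da}W_\alpha{}^\da\big)+\ldots\,.
\end{equation}
All other contributions to the coefficient of $W$ carry additional powers of
$g^2$. Thus $C_O\ne0$.

This proves (\ref{null}), and with (\ref{univ}) it gives statement (a).

\bigskip

{\large\bf 4.}\qquad
The fermionic operators $X$ and $B$ have no analogue in a theory with
ordinary quarks. However, the final statement (\ref{null}) involves only the
bosonic operators $A$, $P$, $J$ and $O$. This is why I chose the product in
this form.

Consider a Dirac quark in a two-index representation of $SU(N)$, described
by left-handed fields $\psi$ and $\tilde\psi$ in conjugate representations.
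Armoni, Shifman and Veneziano \cite{ASV} showed that the planar diagrams of
this theory are in one-to-one correspondence with those of gluodynamics and
have the same values. The correspondence reverses the orientation of the
colour loops on one side of each fermion loop. It applies to correlators of
$\sf C$-even single-trace bosonic operators, and I need only its
perturbative version. Up to normalization, $A$ corresponds to the chiral
scalar density, $J$ and $O$ correspond to (\ref{ops}), and $P$ is given by
(\ref{P}) with
\begin{equation}\label{dict}
 L^a_{\alpha\beta}\ \to\
 \tilde\psi_\alpha T^a\psi_\beta+\tilde\psi_\beta T^a\psi_\alpha\,.
\end{equation}
The tensor current $\tilde\psi_{(\alpha}\psi_{\beta)}$ no longer vanishes,
but it is $\sf C$-odd while $P$ is $\sf C$-even. The product $A(x)P(0)$ is
therefore still admissible.

The coefficient $C_J$ is extracted from the correlator
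$\langle A(x)P(0)J_\mu(y)\rangle$ at $|y|\gg|x|$, so it vanishes at leading
order in $1/N$ to all orders in $g^2N$. The coefficient (\ref{tree})
survives in this limit. Applying (\ref{univ}) to the planar series gives
statement (b). The electromagnetic current has no counterpart in
gluodynamics, but none is needed, because $K$ is the same for all products.

In both theories the whole singularity at $u=1$ is absent, including all
$1/n$ corrections to (\ref{growth}). By the counting of Sec.~2, the first IR
renormalon allowed is at $u=2$, and the sum of the leading-twist series is
uncertain only at order $\Lambda^4/Q^4$. Denoting this sum by $C(a_s)$, one
can define the twist-four matrix element as
\begin{equation}\label{limit}
 \langle O\rangle=\frac98\,\lim_{Q\to\infty}Q^2\,a_s^{-\gamma_O/b_0}
 \big[C(a_s)\langle J\rangle-M(Q)\big]\,.
\end{equation}
The limit is the same for every choice of the Borel contour, and no
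subtraction scale is required. I do not calculate $\langle O\rangle$. The
operator is not a total derivative, its coefficient in (\ref{sumrule}) is
nonzero, and (\ref{QX}) relates its matrix element to transitions between
the target and its superpartners, so the Ward identity does not set it to
zero.

The usual diagnostic fails here. The diagrams with one dressed gluon on an
open fermion line are those of the Bjorken sum rule. Their Borel transform
is \cite{BK}
\begin{equation}\label{chain}
 -\,C_F\,e^{5u/3}\,\frac{3+u}{(1-u^2)(1-u^2/4)}\,.
\end{equation}
It has a pole at $u=1$ for any representation. Equivalently \cite{BBZ}, the
one-loop correction calculated with a gluon mass $m_g$ contains a term
$m_g^2\ln m_g^2$. This correctly signals the presence of $O_\mu$, but the
ambiguity that it predicts is cancelled completely by the remaining
diagrams.

\bigskip

{\large\bf 5.}\qquad
The argument can be checked in several ways. First, (\ref{QX}) requires
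$gX$ and $O$ to have the same anomalous dimension. For the component of $X$
with all spins aligned, the one-loop anomalous dimension is a sum over pairs
of fields \cite{BFLK}.\footnote{The use of supersymmetry to relate anomalous
dimensions of QCD operators also goes back to \cite{BFLK}.} Gluon exchange
and self-energies give $-T_i\cdot T_j$ for a pair of equal chirality and
zero for a pair of opposite chirality, as for the tensor and vector
currents. Here $-T_i\cdot T_j=C_A/2$, and there is one pair of equal
chirality. Each of the two $\bar\lambda\lambda$ pairs forms the colour
current, whose annihilation graph gives $\frac43T_f=\frac23C_A$. The factor
$g$ adds $b_0/2=\frac32C_A$. Altogether
\begin{equation}\label{gammaX}
 \gamma_{gX}=\Big(\frac12+2\cdot\frac23+\frac32\Big)C_A=\frac{10}{3}\,C_A\,.
\end{equation}
This agrees with the QCD result (\ref{gammaO}) at $C_F=C_A=2T_f$.

Second, the vanishing of $C_J$ can be seen directly at one loop. Put the
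external fermions at zero momentum and let a Euclidean momentum $q$ enter at
$A$. The gluon emitted from $P$ is absorbed either by the fermion line
between $A$ and $P$ or by the incoming fermion before it reaches $A$. The
remaining attachment gives a scaleless integral. The two graphs have the
same colour factor, and their sum is proportional to
\begin{equation}\label{oneloop}
 I_{\mu\nu}=\int\!\frac{d^dk}{(2\pi)^d}\,\frac{k_\mu}{k^2}\,
 \frac{\sla k+\sla q}{(k+q)^2}
 \left[\gamma_\nu\frac{\sla q}{q^2}+\frac{\sla k}{k^2}\gamma_\nu\right]
 -(\mu\leftrightarrow\nu)\,,
\end{equation}
where $\mu,\nu$ are the indices of the field strength in $P$. Let
$I_0=\int d^dk/[(2\pi)^dk^2(k+q)^2]$ and
$\gamma_{\mu\nu}=\frac12[\gamma_\mu,\gamma_\nu]$. Up to polynomials in $q$,
which are contact terms, the two graphs give
\begin{equation}\label{cancel}
 I_{\mu\nu}=
 I_0\Big(\frac1{12}\,\sla q\,\gamma_{\mu\nu}-\frac14\,\gamma_{\mu\nu}\sla q\Big)
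 +I_0\Big(\frac14\,\sla q\,\gamma_{\mu\nu}+\frac14\,\gamma_{\mu\nu}\sla q\Big)
 =\frac13\,I_0\,\sla q\,\gamma_{\mu\nu}\,.
\end{equation}
The line ends on a left-handed field. With this projection,
$\gamma_{\mu\nu}\sla q$ has the duality of $F_{\alpha\beta}$ and
$\sla q\,\gamma_{\mu\nu}$ has the opposite one. Only the first structure can
contribute to $P$. It is present in each graph and cancels in the sum.

Third, one can look at the series itself, which is known to three loops for
general colour factors \cite{LRV}. Setting $C_F=C_A=2T_f$ and
$\bar a=C_Aa_s$, I obtain in the $\overline{\rm MS}$
scheme\footnote{The input from \cite{LRV} becomes
$\overline C=1-7\bar a+(\frac{47}{3}+8\zeta_3)\bar a^2
-(\frac{448}{27}+\frac{34}{3}\zeta_3+\frac{40}{3}\zeta_5)\bar a^3$ and
$\overline\gamma=-18\bar a^2-29\bar a^3+(\frac{2485}{6}-54\zeta_3)\bar a^4$.
Then $C=\overline C\exp\int_0^{\bar a}d\bar a\,\overline\gamma/\beta$, with
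$\beta=-3\bar a^2-6\bar a^3-19\bar a^4$.}
\begin{equation}\label{threeloop}
 C=1-\bar a+\Big(8\zeta_3-\frac{19}{2}\Big)\bar a^2
 -\Big(\frac{617}{9}-\frac{128}{3}\zeta_3+\frac{40}{3}\zeta_5\Big)\bar a^3
 +\ldots\,.
\end{equation}
A common test for a renormalon uses the dependence on the renormalization
scale $\mu$. A singularity at $u=1$ makes the coefficients proportional to
$\mu^2/Q^2$. When it dominates, the quantity
\begin{equation}\label{rho}
 \rho=\frac{\partial\ln |r_2|}{\partial\ln\mu^2}\bigg|_{\mu=Q}
 =\frac{2b_0r_1+b_1r_0}{r_2}
\end{equation}
should be close to one. The results of \cite{LRV,LV} give the following
values, with $r_n$ in units of $C_A^{n+1}$ in the last two lines.
\begin{center}
\begin{tabular}{llrrrr}
colour factors & sum rule & $r_0$ & $r_1$ & $r_2$ & $\rho$\\ \hline
QCD, $n_f=3$ & nonsinglet & $-4$ & $-57.3$ & $-1294$ & $1.00$\\
QCD, $n_f=3$ & singlet & $-1.33$ & $-8.79$ & $-285$ & $0.86$\\
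$C_F=C_A=2T_f$ & nonsinglet & $-3$ & $-8.5$ & $-84.6$ & $0.82$\\
$C_F=C_A=2T_f$ & singlet & $-1$ & $0.12$ & $-31.1$ & $0.17$
\end{tabular}
\end{center}
The signal is seen in three cases and is missing in the one covered by
(\ref{result}). This is an indication only. The coefficient $r_2$ in the
last line is not small, and three orders cannot separate a singularity at
$u=1$ from those at $u=-1$ and $u=2$.

The exact zero may also be relevant to real QCD. For $n_f=0,1,2,3$,
Campanario and Pineda \cite{CP} estimate the singlet residue, in their
normalization, as $-0.52$, $-0.42$, $-0.29$ and $-0.10$. The Bjorken residue
at $n_f=3$ is $-0.41$. A linear extrapolation of the last two singlet values
passes through zero near $n_f=3.5$, that is at $2T_f/C_A\simeq1.2$. For
$C_F=C_A$ I have found a zero at exactly $2T_f/C_A=1$, which is the value of
this ratio in three-flavour QCD. It is plausible that the weakness of the
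singlet renormalon in nature is a remnant of this zero, but I have no
control over the dependence on $C_F$ and cannot prove it. The sizeable
residue at $n_f=1$ suggests that the $1/N$ corrections to statement (b) are
large at $N=3$, where $2T_f/C_A=1-2/N$ is only $1/3$.

\bigskip

{\large\bf 6.}\qquad
In summary, the twist-four operator of the singlet spin sum rule is, in
gluodynamics, the supersymmetry variation of a three-gluino operator that
cannot have a quadratic divergence. As a consequence there is an operator
product in which the twist-four operator appears while the coefficient of
the axial current vanishes to all orders. Given the process independence of
renormalon cancellation, this fixes the normalization of the $u=1$
renormalon to be zero, in gluodynamics and in planar QCD with one two-index
quark. In these theories the $1/Q^2$ correction needs no summation
prescription. The correspondence between renormalons and HT terms thus
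holds in one direction only: a renormalon requires an operator, but an
operator need not produce a renormalon, even when the bubble chain shows one.

Let me finally state the limits of the result. It does not give the value of
$K$ in three-flavour QCD. It does not apply to the Bjorken and GLS sum
rules, whose operators have no counterpart in gluodynamics. It does not
extend to higher moments, where twist-four operators made of four gluinos
appear. It also says nothing about the ultraviolet renormalon at $u=-1$,
which is sign alternating and causes no ambiguity in the Borel sum.

\end{document}
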